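\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\hh{{\mathbb H}}
\def\bb{{\mathbb B}}
\def\ee{{\mathbb E}}
\def\loc{{\mathrm{loc}}}
\def\ez{\varepsilon}
\def\cl{{\mathcal L}}
\def\ci{{\mathcal I}}
\def\ce{{\mathcal E}}
\def\dd{{\mathsf d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second order regularity in Heisenberg groups]
{Second order regularity for $p$-harmonic functions in Heisenberg groups: the full range in $\hh^1$ and a uniform gain in $\hh^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $p$-harmonic functions in the Heisenberg group $\hh^n$ belong to $HW^{2,2}_\loc$ for all $1<p<\infty$ if $n=1$, and for $1<p<3+\frac1{n-1}+\delta$ if $n\ge2$, where $\delta>0$ is an absolute constant. For $n=1$ we find the exact range of integrability of the second horizontal derivatives. For every $n$, $p$ and $q<\infty$ we prove that $HW^{2,q}_\loc$-regularity in $\hh^n$ is equivalent to $W^{2,q}_\loc$-regularity in $\rr^{2n}$. These results improve a theorem of Liu, Peng and Zhou and answer their question in $\hh^1$.
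\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in the Heisenberg group $\hh^n$, $n\ge1$, and let $1<p<\infty$. By a $p$-harmonic function in $\Omega$ we mean a weak solution $u\in HW^{1,p}_\loc(\Omega)$ of
\begin{equation}\label{plap}
\sum_{i=1}^{2n}X_i(|Xu|^{p-2}X_iu)=0,
\end{equation}
where $Xu=(X_1u,\dots,X_{2n}u)$ is the horizontal gradient. We write $u\in HW^{2,q}_\loc(\Omega)$ if $u$, $Xu$ and the distributional derivative $XXu=(X_iX_ju)_{2n\times2n}$ lie in $L^q_\loc(\Omega)$.

When $p=2$, solutions are smooth by H\"ormander's theorem \cite{ho}. When $p\ne2$, the first order theory was developed by Capogna \cite{ca}, Manfredi and Mingione \cite{mm}, and Mingione, Zatorska-Goldstein and Zhong \cite{mzz}, among others. By Zhong \cite{zh} and Mukherjee and Zhong \cite{mz}, $Xu$ is locally H\"older continuous for every $p$.

Less is known about second derivatives. Domokos and Manfredi \cite{dm} obtained $HW^{2,2}_\loc$-regularity for $p$ in an explicit interval near $2$. Liu, Peng and Zhou \cite{lpz} enlarged the range to
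\begin{equation}\label{oldrange}
1<p\le4\ \text{ if }n=1,\qquad 1<p<3+\frac1{n-1}\ \text{ if }n\ge2,
\end{equation}
and asked in \cite[Remark 1.2]{lpz} what happens for larger $p$.

In $\rr^N$, the optimal regularity for $N=2$ is due to Iwaniec and Manfredi \cite{im}. For $N\ge3$, Manfredi and Weitsman \cite{mw} proved $W^{2,2}_\loc$-regularity in the Cordes range $1<p<3+\frac2{N-2}$; see also \cite{dpzz,sa}. Kim \cite{kim} recently passed this threshold by a positive amount depending on $N$.

Our main result removes the restriction on $p$ in $\hh^1$. It also enlarges \eqref{oldrange} in all the other Heisenberg groups, by an amount independent of $n$.

\begin{thm}\label{thm1}
There is an absolute constant $\delta>0$ with the following property. Let
\begin{equation}\label{range}
1<p<\infty\ \text{ if }n=1,\qquad 1<p<3+\frac1{n-1}+\delta\ \text{ if }n\ge2.
\end{equation}
Then every $p$-harmonic function $u$ in $\Omega\subset\hh^n$ belongs to $HW^{2,2}_\loc(\Omega)$. In fact, for some $q=q(n,p)>2$,
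\begin{equation}\label{est}
\Big(\fint_{B(x,r)}|XXu|^q\Big)^{1/q}\le\frac{C(n,p,q)}r\Big(\fint_{B(x,2r)}|Xu|^p\Big)^{1/p}
\qquad\forall\,B(x,2r)\Subset\Omega.
\end{equation}
\end{thm}

In $\hh^1$ we determine all admissible exponents $q$. For $p>2$ put
$$
\alpha_p=\frac16\bigg(1+\frac1{p-1}+\sqrt{1+\frac{14}{p-1}+\frac1{(p-1)^2}}\,\bigg)\in\Big(\frac13,1\Big),
\qquad q_p=\frac2{1-\alpha_p}>3.
$$

\begin{thm}\label{thm2}
Let $n=1$.

{\rm(i)} If $1<p<2$, then all $p$-harmonic functions belong to $HW^{2,\infty}_\loc$, and \eqref{est} holds with $q=\infty$.

{\rm(ii)} If $2<p<\infty$ and $q\ge1$, then all $p$-harmonic functions belong to $HW^{2,q}_\loc$ if and only if $q<q_p$. In this case \eqref{est} holds.

In particular, $HW^{2,3}_\loc$-regularity holds for all $1<p<\infty$, and $3$ is the largest exponent with this property.
\end{thm}

Positive constants are denoted by $C$ and $c$. They may change at each occurrence, and we list in parentheses the parameters on which they depend.

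\begin{rem}\rm
(i) For $n=1$ the question of \cite{lpz} is thus completely answered.

(ii) For $n\ge2$ we do not reach all $1<p<\infty$. By Theorem \ref{thm3} below, the remaining problem is equivalent to the $W^{2,2}_\loc$-problem in $\rr^{2n}$. Unlike \eqref{oldrange}, the range \eqref{range} does not shrink to $(1,3]$ as $n\to\infty$. The proof uses compactness, and we give no numerical value of $\delta$.

(iii) The preprint \cite{kim} is used only at the endpoint $p=3+\frac1{n-1}$, for finitely many $n\ge2$, in the proof of Theorem \ref{thm1}. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} do not depend on it.
\end{rem}

We close the introduction with an outline of the proofs. They rest on two results. The first says that, for these questions, $\hh^n$ and $\rr^{2n}$ behave in exactly the same way.

\begin{thm}\label{thm3}
Let $n\ge1$, $1<p<\infty$ and $1\le q<\infty$. The following are equivalent.

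{\rm(a)} Every $p$-harmonic function in a domain of $\rr^{2n}$ belongs to $W^{2,q}_\loc$.

{\rm(b)} Every $p$-harmonic function in a domain of $\hh^n$ belongs to $HW^{2,q}_\loc$.

\noindent Each of them implies \eqref{est}. The set of pairs $(p,q)$ for which they hold is open in $(1,\infty)\times[1,\infty)$.
\end{thm}

The second is a Euclidean estimate beyond $p=3$ in which nothing depends on the dimension.

\begin{thm}\label{thm4}
There are absolute constants $\delta_0>0$, $q_0>2$ and $C$ with the following property. If $N\ge2$, $2\le p\le3+\delta_0$ and $v$ is $p$-harmonic in a domain $U\subset\rr^N$, then $v\in W^{2,q_0}_\loc(U)$ and
$$
\int_U|\zeta D^2v|^{q_0}\,dx\le C\int_U|Dv|^{q_0}|D\zeta|^{q_0}\,dx\qquad\forall\,\zeta\in C_c^\infty(U).
$$
\end{thm}

For Theorem \ref{thm3}, we first bound the vertical derivative $Tu$ in Section \ref{secT}. We do this by Bernstein's method, differentiating along a contact vector field in the sense of Kor\'anyi and Reimann \cite{kr}. Consequently, on a ball of radius $r$ where $r^{-1}\sup|Xu|$ is large, $u$ is close after rescaling to a Euclidean $p$-harmonic function. Statement (a) gives an efficient covering of the critical set of that function. In Section \ref{secX} we lift the covering to $\hh^n$ and iterate. This is a perturbation scheme in the spirit of Caffarelli and Peral \cite{cp}. For Euclidean H\"older exponents, an analogous passage from qualitative to quantitative regularity is due to Sobral, Teixeira and Urbano; see the introduction of \cite{lo}.

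For Theorem \ref{thm4}, we integrate the null Lagrangian $|D^2v|^2-(\Delta v)^2$ against a weight comparable to $|D^2v|^\sigma$, with $\sigma>0$ small. The integral is $O(\sigma)$, as in the work of Iwaniec and Sbordone \cite{is}. The new point, proved in Section \ref{secE}, is that the term of order $\sigma$ has a favorable sign whenever the Cordes inequality for $p=3$ is nearly an equality. We compute this term by heat extension, a method familiar from Petermichl and Volberg \cite{pv}. Its sign comes from a rigidity lemma in Gauss space. The four theorems are proved in Section \ref{secP}.

\section{Preliminaries}

Let $J$ be the $2n\times2n$ matrix whose only nonzero entries are $J_{i,i+n}=-J_{i+n,i}=1$, $1\le i\le n$. We identify $\hh^n$ with $\rr^{2n}\times\rr$, with product
$$(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\langle z,Jz'\rangle\big).$$
The left invariant vector fields
$$
X_i=\partial_{z_i}-\frac{z_{i+n}}2\partial_t,\qquad X_{i+n}=\partial_{z_{i+n}}+\frac{z_i}2\partial_t\quad(1\le i\le n),\qquad T=\partial_t
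$$
satisfy $[X_i,X_j]=J_{ij}T$ and $[X_i,T]=0$.

We use the left invariant Kor\'anyi metric, given by the gauge $(|z|^4+16t^2)^{1/4}$. Its open balls $B(x,r)$ are convex and have measure $|B_1|r^{2n+2}$, where $B_r=B(0,r)$. The concentric double of a ball $B$ is $2B$. Euclidean balls are denoted by $\bb(z,r)$, and $\bb_r=\bb(0,r)$. The projection $\pi(z,t)=z$ maps $B(x,r)$ onto $\bb(\pi(x),r)$. Equation \eqref{plap} is invariant under left translations, under the dilations $(z,t)\mapsto(rz,r^2t)$, and under multiplication of $u$ by constants. Matrices and tensors carry the Hilbert--Schmidt norm.

For $0\le\ez\le1$ consider the equation
\begin{equation}\label{aplap}
\sum_{i=1}^{2n}X_i\big((\ez+|Xu|^2)^{\frac{p-2}2}X_iu\big)=0.
\end{equation}
The next lemma follows from \cite[Theorem 1.1]{zh} and \cite[Theorem 1.3]{mz} by a covering argument. Here $[\,\cdot\,]_{\alpha,E}$ is the H\"older seminorm on $E$.

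\begin{lem}\label{holder}
There is $\alpha=\alpha(n,p)\in(0,1)$ such that every weak solution $u\in HW^{1,p}(B_r)$ of \eqref{aplap} satisfies, for $0<\theta<1$,
$$
\sup_{B_{\theta r}}|Xu|+r^\alpha[Xu]_{\alpha,B_{\theta r}}\le C(n,p,\theta)\Big(\fint_{B_r}(\ez+|Xu|^2)^{p/2}\Big)^{1/p}.
$$
\end{lem}

Suppose that $u$ is $p$-harmonic in $B_2$ and $|Xu|\le1$ there. For $0<\ez\le1$, let $u^\ez$ solve \eqref{aplap} in $B_{7/4}$ with $u^\ez-u\in HW^{1,p}_0(B_{7/4})$. Then $u^\ez$ is smooth, and $u^\ez\to u$ locally uniformly as $\ez\to0$; see \cite{ca,ri,zh}. Since $u^\ez$ minimizes its energy, Lemma \ref{holder} gives
\begin{equation}\label{approx}
\sup_{B_{3/2}}|Xu^\ez|+[Xu^\ez]_{\alpha,B_{3/2}}\le C(n,p),\qquad Xu^\ez\to Xu\ \text{ uniformly in }B_{3/2}.
\end{equation}
With summation over repeated indices, the equation for $u^\ez$ reads
\begin{equation}\label{nondiv}
A_{ij}(Xu^\ez)X_iX_ju^\ez=0,\qquad A(\xi)=I+(p-2)\frac{\xi\otimes\xi}{\ez+|\xi|^2}.
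\end{equation}
The eigenvalues of $A$ lie between $\min\{1,p-1\}$ and $\max\{1,p-1\}$.

\begin{lem}\label{nondeg}
If $u$ is $p$-harmonic in $B(x,2r)$ and $0<\kappa\le|Xu|\le1$ there, then $\|XXu\|_{L^\infty(B(x,r))}\le C(n,p,\kappa)/r$.
\end{lem}

\begin{proof}
We may take $x=0$, $r=1$ and $u(0)=0$. By \eqref{approx}, for small $\ez$ the coefficients in \eqref{nondiv} have $\alpha$-H\"older norm at most $C(n,p,\kappa)$ in $B_{3/2}$. The interior Schauder estimate for uniformly elliptic operators $A_{ij}X_iX_j$ with H\"older coefficients \cite{bb} gives
$$\sup_{B_1}|XXu^\ez|\le C(n,p,\kappa)\sup_{B_{3/2}}|u^\ez|\le C(n,p,\kappa).$$
Let $\ez\to0$.
\end{proof}

We also need some Euclidean results. If $v$ is $p$-harmonic in $\bb_{2r}\subset\rr^N$, then
\begin{equation}\label{eholder}
\sup_{\bb_r}|Dv|+r^\alpha[Dv]_{\alpha,\bb_r}\le C\fint_{\bb_{2r}}|Dv|.
\end{equation}
Here $\alpha>0$ and $C$ depend on $N$ and $p$, and can be chosen uniformly for $p$ in compact subsets of $(1,\infty)$; see \cite{db,to,li}. The $L^1$ average on the right replaces the $L^p$ average by the usual interpolation and iteration argument.

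\begin{thm}\label{known}
Let $v$ be $p$-harmonic in a domain of $\rr^N$.

{\rm(i)} {\rm(\cite[Theorem 1]{im})} Let $N=2$. If $1<p<2$, then $v\in C^2$. If $p>2$, then $v\in C^{1,\alpha_p}_\loc\cap W^{3,s}_\loc$ for $1\le s<2/(2-\alpha_p)$, and the H\"older exponent $\alpha_p$ cannot be increased in general.

{\rm(ii)} {\rm(\cite[Lemma 5.1]{mw})} If $N\ge3$ and $1<p<3+\frac2{N-2}$, then $v\in W^{2,2}_\loc$.

{\rm(iii)} {\rm(\cite[Theorem 1.1]{kim})} If $N\ge3$ and $p>2$, then $|Dv|^{(s-2)/2}Dv\in W^{1,2}_\loc$ for some $s=s(N,p)$ with $0<s<\frac{(p-1)(N-2)}{N-1}$.
\end{thm}

By the Sobolev embedding, (i) gives $v\in W^{2,q}_\loc$ for $p>2$ and $1\le q<q_p$. When $p=3+\frac2{N-2}$, the exponent in (iii) satisfies $s<2$, so the chain rule gives $v\in W^{2,2}_\loc$.

\section{A pointwise upper bound for $Tu$}\label{secT}

The estimates for $Tu$ in \cite{zh} carry the weight $|Xu|^{p-2}$, which causes the restriction $p\le4$ in \cite{lpz}. We use the following unweighted bound instead.

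\begin{lem}\label{Tbound}
If $u$ is $p$-harmonic in $B_{2r}$, then
$$\|Tu\|_{L^\infty(B_r)}\le C(n,p)\,r^{-1}\sup_{B_{2r}}|Xu|.$$
\end{lem}

The proof uses the linearization of \eqref{nondiv}. For a smooth solution $u$ of \eqref{aplap} with $\ez>0$, write $\xi=Xu$, $H=XXu$, $\omega=\ez+|\xi|^2$ and $A=A(\xi)$. Put $\beta_l=\partial_{\xi_l}A_{ij}(\xi)H_{ij}$, that is,
$$
\beta=\frac{p-2}\omega(H+H^T)\xi-\frac{2(p-2)}{\omega^2}\langle H\xi,\xi\rangle\xi,
$$
and let $\cl=A_{ij}X_iX_j+\beta_lX_l$. Note that
\begin{equation}\label{basic}
H-H^T=(Tu)J,\qquad |Tu|+|\xi||\beta|\le C(p)|H|.
\end{equation}

\begin{lem}\label{lin}
For every smooth function $\phi$,
\begin{align}
\big|\cl\big(\phi Tu+\langle JX\phi,\xi\rangle\big)\big|&\le C(n,p)\big(|XX\phi||H|+|XXX\phi||\xi|\big),\label{lin1}\\
\tfrac12\cl|\xi|^2&\ge\min\{1,p-1\}|H|^2-C(p)|\xi||XTu|.\label{lin2}
\end{align}
\end{lem}

\begin{proof}
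Apply $T$ and $X_l$ to \eqref{nondiv}, and use
$X_lX_iX_j=X_iX_jX_l+J_{li}X_jT+J_{lj}X_iT$. This gives
\begin{equation}\label{lin0}
\cl Tu=0,\qquad\cl\xi=-JV,\qquad\text{where }V=2A\,XTu+(Tu)\beta.
\end{equation}
Since $J$ is orthogonal, it follows that
\begin{align*}
\cl(\phi Tu)&=\langle X\phi,V\rangle+(Tu)A_{ij}X_iX_j\phi,\\
\cl\langle JX\phi,\xi\rangle&=-\langle X\phi,V\rangle+2A_{ij}\langle JX_iX\phi,X_j\xi\rangle+\langle J\cl X\phi,\xi\rangle.
\end{align*}
The terms containing $V$ cancel in the sum, and \eqref{basic} yields \eqref{lin1}.

By \eqref{lin0} again,
$$
\tfrac12\cl|\xi|^2=|H|^2+\frac{p-2}\omega|H^T\xi|^2+\langle(Tu)J\xi,\beta\rangle+2\langle J\xi,A\,XTu\rangle.
$$
By \eqref{basic} and $\langle J\xi,\xi\rangle=0$, the third term on the right equals $\frac{p-2}\omega(|H\xi|^2-|H^T\xi|^2)$. So the first three terms add up to $|H|^2+\frac{p-2}\omega|H\xi|^2$, and \eqref{lin2} follows.
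\end{proof}

\begin{proof}[Proof of Lemma \ref{Tbound}]
By scaling, let $r=1$ and $|Xu|\le1$ in $B_2$. It suffices to bound $Tu^\ez$ in $B_1$ uniformly in $\ez$. We use the above notation for $u^\ez$ and drop the superscript. By \eqref{approx}, $|\xi|\le C$ in $B_{3/2}$. Fix $\phi\in C_c^\infty(B_{3/2})$ with $0\le\phi\le1$ and $\phi=1$ in $B_1$. Let $x_0$ be a maximum point over $\overline B_{3/2}$ of
$$\Phi=\phi Tu+\langle JX\phi,\xi\rangle+|\xi|^2.$$
If $\phi(x_0)=0$, then $\Phi(x_0)\le C$. Otherwise $x_0$ is an interior point, so $X\Phi=0$ and $\cl\Phi\le0$ at $x_0$. By \eqref{basic} and Lemma \ref{lin}, these two conditions give
$$\phi|XTu|\le C(1+|H|),\qquad|H|^2\le C(1+|H|+|XTu|)\qquad\text{at }x_0.$$
Hence $(\phi|H|)^2\le C(1+\phi|H|)$ at $x_0$. So $\phi|Tu|\le C$ there, and again $\Phi(x_0)\le C$. Thus $Tu\le C$ in $B_1$. The same argument applies to $-u$.
\end{proof}

\section{An integral upper bound for $XXu$ via Euclidean critical sets}\label{secX}

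Fix the constants $C_n=2^{4n+3}|\bb_1|$ and $c_n=|B_1|/(2C_n)$, where $\bb_1\subset\rr^{2n}$. Let $1<p<\infty$ and $1\le q\le\infty$. We say that \emph{property $P(p,q)$} holds if the following is true. For every $p$-harmonic function $v$ in $\bb_2\subset\rr^{2n}$ with $|Dv|\le1$, there are $\rho\in(0,\frac18]$ and a finite, possibly empty, set $F\subset\overline\bb_1$ such that
\begin{equation}\label{P1}
\{Dv=0\}\cap\overline\bb_1\subset\bigcup_{z\in F}\bb(z,\rho),
\end{equation}
and the numbers $\lambda_z=\rho^{-1}\sup_{\bb(z,3\rho)}|Dv|$ satisfy
\begin{equation}\label{P2}
\sum_{z\in F}\rho^{2n}\lambda_z^q<c_n\quad\text{if }q<\infty,\qquad\lambda_z<\frac12\ \ \forall z\in F\quad\text{if }q=\infty.
\end{equation}
Both $\rho$ and $F$ may depend on $v$. This section is devoted to the next two lemmas.

\begin{lem}\label{key1}
Assume $P(p,q)$. If $u$ is $p$-harmonic in $B_4\subset\hh^n$ and $|Xu|\le1$ there, then $\|XXu\|_{L^q(B_1)}\le C(n,p,q)$.
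\end{lem}

\begin{lem}\label{key2}
{\rm(i)} Statement {\rm(a)} of Theorem \ref{thm3} implies $P(p,q)$.

{\rm(ii)} The set of $(p,q)\in(1,\infty)\times[1,\infty)$ satisfying $P(p,q)$ is relatively open.

{\rm(iii)} If $n=1$ and $1<p<2$, then $P(p,\infty)$ holds.
\end{lem}

For a ball $B\subset\hh^n$ of radius $r$, set
$$\lambda(B)=\lambda_u(B)=r^{-1}\sup_{2B}|Xu|.$$
We obtain Lemma \ref{key1} by iterating the following statement.

\begin{lem}\label{step}
Assume $P(p,q)$. There is $\Lambda=\Lambda(n,p,q)\ge1$ with the following property. Let $u$ be $p$-harmonic in $2B$, with
$$0<\lambda(B)<\infty\qquad\text{and}\qquad\Lambda\|Tu\|_{L^\infty(2B)}\le\lambda(B).$$
Then there is a finite family $\mathcal F$ of balls $B'$, of smaller radius than $B$ and with $2B'\subset2B$, such that
\begin{equation}\label{step1}
\begin{cases}
\ \sum_{B'\in\mathcal F}|B'|\lambda(B')^q\le\frac12|B|\lambda(B)^q&\text{if }q<\infty,\\[2pt]
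\ \lambda(B')\le\frac12\lambda(B)\quad\forall B'\in\mathcal F&\text{if }q=\infty.
\end{cases}
\end{equation}
Moreover, $Xu\ne0$ in $B\setminus\bigcup\mathcal F$, and $|XXu|\le\Lambda\lambda(B)$ almost everywhere in this set.
\end{lem}

\begin{proof}
By invariance we may take $B=B_1$ and $\lambda(B)=1$. Suppose that for every integer $j\ge1$ there is a counterexample $u_j$ with $\Lambda=j$, normalized by $u_j(0)=0$. Then $|Xu_j|\le1$ and $|Tu_j|\le1/j$ in $B_2$. By Lemma \ref{holder}, along a subsequence, $u_j\to u$ and $Xu_j\to Xu$ locally uniformly in $B_2$.

The limit is $p$-harmonic and $Tu=0$. As $B_2$ is convex, $u=v\circ\pi$ for a function $v$ on $\bb_2$, and $Xu=(Dv)\circ\pi$. Testing \eqref{plap} with products $\varphi(z)\chi(t)$ shows that $v$ is $p$-harmonic. Take $\rho$ and $F$ for $v$ from $P(p,q)$.

For each $z\in F$ choose a maximal $\rho$-separated subset of $\overline B_1\cap\pi^{-1}(\bb(z,\rho))$. Let $\mathcal F_z$ consist of the balls of radius $\rho$ centered at its points. The concentric balls of radius $\rho/2$ are disjoint and lie in $\bb(z,2\rho)\times(-1,1)$. Hence
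$$\sum_{B'\in\mathcal F_z}|B'|\le C_n\rho^{2n}.$$
For $B'\in\mathcal F_z$ we have $2B'\Subset B_2$ and $\pi(2B')\subset\bb(z,3\rho)$, so $\lambda_u(B')\le\lambda_z$. By the strict inequalities \eqref{P2} and the convergence of $Xu_j$, the family $\mathcal F=\bigcup_z\mathcal F_z$ satisfies \eqref{step1} for $u_j$ when $j$ is large.

By \eqref{P1}, $Xu$ does not vanish on the compact set $K=\overline B_1\setminus\bigcup\mathcal F$. So $|Xu_j|$ has a positive lower bound on a fixed neighborhood of $K$, uniformly for large $j$. By Lemma \ref{nondeg}, $|XXu_j|\le C$ almost everywhere in $K$, with $C$ independent of $j$. Thus $u_j$ is not a counterexample for large $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key1}]
By Lemma \ref{Tbound} there is $\mu=\mu(n,p,q)\ge1$ with $\Lambda\|Tu\|_{L^\infty(B_2)}\le\mu$. By Lemma \ref{nondeg}, $XXu$ is locally bounded in the open set $G=B_1\cap\{Xu\ne0\}$. We first estimate it there.

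Write $m(x,r)=\sup_{B(x,r)}|Xu|$. For $x\in G$, the inequality
$$m(x,2^{-j})\le2\mu\,2^{-j}$$
holds for $j=0$ and fails for all large $j$. Let $E_j$ be the set of $x\in G$ for which $j\ge0$ is the largest integer satisfying it. The sets $E_j$ are measurable and partition $G$. By maximality,
\begin{equation}\label{lower}
m(x,s)>\mu s\qquad\forall x\in E_j,\quad0<s<2^{-j}.
\end{equation}

Fix $x_0\in E_j$ and let $B=B(x_0,2^{-j-1})$. Then $2B\subset B_2$ and $\lambda(B)\le4\mu$. Let $B'$ be any ball of radius at most $2^{-j-1}$ that meets $E_j$ and satisfies $2B'\subset2B$. By \eqref{lower} we have $\lambda(B')>\mu$, so Lemma \ref{step} applies to $B'$.

Put $\mathcal G_0=\{B\}$. Given $\mathcal G_i$, apply Lemma \ref{step} to each of its balls, and let $\mathcal G_{i+1}$ consist of the resulting balls that meet $E_j$. If $q<\infty$, then
$$
\mu^q\sum_{B'\in\mathcal G_i}|B'|\le\sum_{B'\in\mathcal G_i}|B'|\lambda(B')^q\le2^{-i}(4\mu)^q|B|.
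$$
Therefore almost every point of $E_j\cap B$ lies in $\bigcup\mathcal G_i\setminus\bigcup\mathcal G_{i+1}$ for some $i$, and
\begin{equation}\label{local}
\int_{E_j\cap B}|XXu|^q\le\Lambda^q\sum_{i\ge0}\sum_{B'\in\mathcal G_i}|B'|\lambda(B')^q\le C|B|.
\end{equation}
If $q=\infty$, then $\mu<\lambda(B')\le2^{2-i}\mu$ on $\mathcal G_i$. So $\mathcal G_2$ is empty, and $|XXu|\le4\Lambda\mu$ almost everywhere in $E_j\cap B$. This bounds $XXu$ in $G$.

For $q<\infty$ we must still sum \eqref{local}. Let
$$A_j=\{x\in B_2:\ \mu2^{-j-1}<|Xu(x)|\le\mu2^{1-j}\}.$$
By the definition of $E_j$, we have $|Xu|\le\mu2^{1-j}$ in $2B$, and $|Xu(y)|>\mu2^{-j}$ for some $y\in B$. Lemma \ref{holder}, applied in $B(y,2^{-j-1})\subset2B$, shows that $B(y,c2^{-j})\subset A_j\cap2B$ for some $c=c(n,p)$. Hence $|B|\le C|A_j\cap2B|$.

Now let $x_0$ run through a maximal $2^{-j-1}$-separated subset of $E_j$. The balls $B$ cover $E_j$ and the balls $2B$ have bounded overlap, so $\int_{E_j}|XXu|^q\le C|A_j|$. Each point belongs to at most two of the sets $A_j$. Thus $\|XXu\|_{L^q(G)}\le C$ in all cases.

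Finally, for $\eta>0$ the function $f_\eta=\operatorname{sgn}(X_iu)(|X_iu|-\eta)_+$ vanishes in a neighborhood of $B_1\setminus G$. Hence $f_\eta\in HW^{1,\infty}_\loc(B_1)$ and $Xf_\eta={\bf1}_{\{|X_iu|>\eta\}}XX_iu$. Letting $\eta\to0$, we see that the distribution $XX_iu$ in $B_1$ is the function ${\bf1}_{\{X_iu\ne0\}}XX_iu$. This function has just been estimated.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key2}]
Let $v$ be as in $P(p,q)$, and put $Z=\{Dv=0\}\cap\overline\bb_1$. In (i) and (iii) we take for $F$ a maximal $\rho$-separated subset of $Z$, so that \eqref{P1} holds.

(i) Let $z\in F$. Let $\bar\xi$ be the mean of $Dv$ over $\bb(z,6\rho)$, and let $E=\fint_{\bb(z,6\rho)}|Dv-\bar\xi|$. Since $Dv(z)=0$, \eqref{eholder} gives, for $0<\theta<1$,
$$
|\bar\xi|\le\fint_{\bb(z,\theta\rho)}|Dv-\bar\xi|+\sup_{\bb(z,\theta\rho)}|Dv|\le C\theta^{-2n}E+C\theta^\alpha(|\bar\xi|+E).
$$
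Choosing $\theta$ small, we get $|\bar\xi|\le CE$. By \eqref{eholder} and the Poincar\'e inequality,
$$\lambda_z\le C\rho^{-1}E\le C\fint_{\bb(z,6\rho)}|D^2v|.$$
The balls $\bb(z,6\rho)$, $z\in F$, have bounded overlap, so
$$
\sum_{z\in F}\rho^{2n}\lambda_z^q\le C\int_{\{\operatorname{dist}(\cdot,Z)<6\rho\}}|D^2v|^q\longrightarrow C\int_Z|D^2v|^q\qquad\text{as }\rho\to0.
$$
The limit is zero, because $D^2v=0$ almost everywhere on $\{Dv=0\}$. Hence \eqref{P2} holds for small $\rho$.

(ii) Suppose that $P(p,q)$ holds, that $(p_j,q_j)\to(p,q)$, and that $v_j$ violates $P(p_j,q_j)$. By \eqref{eholder}, a subsequence of $v_j-v_j(0)$ converges in $C^1_\loc(\bb_2)$ to a $p$-harmonic function $v$ with $|Dv|\le1$. Take $\rho$ and $F$ for $v$. The covering in \eqref{P1} is open and the inequality \eqref{P2} is strict. So the same $\rho$ and $F$ work for $v_j$ and $q_j$ when $j$ is large, a contradiction.

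(iii) By Theorem \ref{known}(i), $v\in C^2$. Let $z\in Z$ and $Q=D^2v(z)$. Blowing up at $z$ shows that $y\mapsto\langle Qy,y\rangle$ is $p$-harmonic. Evaluating the equation at an eigenvector with eigenvalue $\lambda\ne0$ gives $\tr Q+(p-2)\lambda=0$. So all nonzero eigenvalues are equal. If there are $l\ge1$ of them, then $l+p-2=0$, which is impossible. Thus $D^2v=0$ on $Z$. By the continuity of $D^2v$, we get $\lambda_z\to0$ as $\rho\to0$, uniformly in $z\in Z$.
\end{proof}

\section{A dimension-free integral upper bound for $DY$}\label{secE}

In this section we work in $\rr^N$, and no constant depends on $N$. For $Y\in C_c^\infty(\rr^N,\rr^N)$ write $DY=(\partial_jY_i)_{i,j}$ and
$$g=|Y|,\qquad\nu=Y/g,\qquad a=\langle DY\nu,\nu\rangle,\qquad S=DY-a\,\nu\otimes\nu.$$
On $\{Y=0\}$, where $DY=0$ almost everywhere, $\nu$ is any fixed unit vector. For a unit vector $e$ put $\Pi_e=I-e\otimes e$. Almost everywhere,
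\begin{equation}\label{polar}
|DY|^2=a^2+|S|^2,\qquad Dg=a\nu+S^T\nu,\qquad gD\nu=\Pi_\nu S.
\end{equation}
If $\chi$ is Lipschitz on the sphere, then $g\chi(\nu)$ and $\min\{g,1\}\chi(\nu)$ are Lipschitz, and their derivatives are computed from \eqref{polar}. Our goal is the following inequality.

\begin{lem}\label{key3}
There is an absolute constant $\sigma\in(0,1)$ such that, with $q=2+\sigma$,
$$\|DY\|_{L^q}\le\sigma^{-2}\big(\|\dive Y+b\,a\|_{L^q}+\|DY-DY^T\|_{L^q}\big)$$
for every $N$, every $Y\in C_c^\infty(\rr^N,\rr^N)$ and every measurable $b:\rr^N\to[0,1+\sigma^2]$.
\end{lem}

Let $\gamma$ be the standard Gaussian measure on $\rr^N$. Let $\xi$ be an auxiliary random vector with law $\gamma$, let $\ee$ denote expectation in $\xi$, and write $[U]=(\ee|U|^2)^{1/2}$. If $U$ is a linear function of $\xi$ with values in a Euclidean space, then $[U]$ is its Hilbert--Schmidt norm, and
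\begin{equation}\label{moments}
(\ee|U|^m)^{1/m}\le C(m)[U],\qquad1\le m<\infty.
\end{equation}
For bounded Lipschitz maps $F$ from $\rr^N$ into a Euclidean space we have
\begin{equation}\label{G1}
\Big\|F-\int F\,d\gamma\Big\|_{L^r(\gamma)}\le\frac\pi2\|DF\|_{L^r(\gamma)}\quad(1\le r\le2),
\qquad\Big|\int DF\,d\gamma\Big|\le C\|F\|_{L^{4/3}(\gamma)}.
\end{equation}
The first inequality is the Gaussian Poincar\'e inequality \cite[Theorem 2.2]{pi}. The second follows from $\int DF\,d\gamma=\int F\otimes x\,d\gamma$, duality and \eqref{moments}.

If $F$ is scalar and nonnegative, then for every $\theta>0$
\begin{equation}\label{G2}
\int F\,d\gamma\le\theta\int|DF|\,d\gamma+C(\theta)\Big(\int\sqrt F\,d\gamma\Big)^2.
\end{equation}
Indeed, by the Gaussian isoperimetric inequality \cite{le}, there is $s_\theta>0$ such that every set $E$ with $\gamma(E)\le s_\theta$ has Gaussian perimeter at least $\gamma(E)/\theta$. This applies to $E=\{F>t\}$ for all $t\ge(s_\theta^{-1}\int\sqrt F\,d\gamma)^2$. The coarea formula then gives \eqref{G2}.

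We first prove a rigidity lemma. If $S=0$, then $\nu$ is constant on each component of $\{Y\ne0\}$, and that component is a slab orthogonal to $\nu$. Disjoint slabs are parallel. The lemma is a stable form of this observation.

\begin{lem}\label{rigid}
For every $\varrho>0$ there is $\kappa=\kappa(\varrho)>0$ with the following property. If $Y\in C_c^\infty(\rr^N,\rr^N)$ satisfies $\|DY\|_{L^{3/2}(\gamma)}\le1$ and $\|S\|_{L^{3/2}(\gamma)}\le\kappa$, then there is a unit vector $e$ such that
\begin{equation}\label{rig}
\Big|\int a\,(\nu\otimes\nu-e\otimes e)\otimes\nu\,d\gamma\Big|\le\varrho.
\end{equation}
\end{lem}

\begin{proof}
Consider a sequence of fields, in arbitrary dimensions, that satisfy the hypotheses with $\kappa\to0$. It suffices to find a subsequence and unit vectors $e$ for which the left side of \eqref{rig} tends to zero. We suppress the index and pass to subsequences freely. All integrals are taken with respect to $\gamma$.

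Suppose first that $\bar Y=\int Y$ satisfies $|\bar Y|\to\infty$. Take $e=\bar Y/|\bar Y|$. Since $|\nu-e|\le2|Y-\bar Y|/|\bar Y|$, \eqref{G1} gives $\|\nu-e\|_{L^3(\gamma)}\to0$, and H\"older's inequality finishes the proof. So by \eqref{G1} we may assume that $g$ is bounded in $L^{3/2}(\gamma)$.

\smallskip
\emph{Step 1.} Let $f=\min\{g,1\}\chi(\nu)$, where $\chi$ is $1$-Lipschitz with values in $[0,1]$ and may depend on the index. Assume that $\int f\ge c>0$, and put $\vartheta=\kappa^{1/4}$. We claim that there are unit vectors $e$ with $\chi(e)>0$, and functions $\bar F:\rr\to[0,1]$, such that $F=f\,(1-|\nu-e|/(2\vartheta))_+$ satisfies
\begin{equation}\label{slab}
\liminf\int F>0,\qquad\int|F(x)-\bar F(\langle x,e\rangle)|\to0.
\end{equation}

To see this, let $K=\kappa^{-1/2}$ and $f_\xi=f\exp(K\langle\xi,\nu\rangle-K^2/2)$. Then $\ee f_\xi=f$. Since $\langle\xi,\nu\rangle$ and $\Pi_\nu\xi$ are independent, \eqref{polar} gives $\ee|Df_\xi|\le2|DY|+K|S|$. Thus $\ee\int|Df_\xi|\le3$. Apply \eqref{G2} to $f_\xi$ with $\theta=c/6$ and take expectations. For some $c'>0$ we obtain
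$$
c'\le\ee\Big(\int\sqrt{f_\xi}\Big)^2=\iint\sqrt{f(x)f(y)}\,\exp\Big(-\frac{K^2}8|\nu(x)-\nu(y)|^2\Big).
$$
As $K\vartheta\to\infty$, there is eventually a point $y$ with $f(y)>0$ such that $e=\nu(y)$ satisfies
$$\int_{\{|\nu-e|\le\vartheta\}}\sqrt f\ge c'/2.$$
This proves the first part of \eqref{slab}.

Next, \eqref{polar} gives $|\Pi_eDF|\le2\vartheta|a|+C|S|/\vartheta$, which tends to zero in $L^1(\gamma)$. Let $\bar F$ be the Gaussian average of $F$ over the hyperplanes orthogonal to $e$. The Poincar\'e inequality on these hyperplanes gives the second part of \eqref{slab}.

\smallskip
\emph{Step 2.} We show that there are unit vectors $e$ with
\begin{equation}\label{parallel}
\int\min\{g,1\}|\Pi_e\nu|\to0.
\end{equation}
This is clear if $\int\min\{g,1\}\to0$. Otherwise Step 1 with $\chi=1$ provides $e$, $F$ and $\bar F$.

Suppose that \eqref{parallel} fails for these $e$. Then, for some fixed $c_0>0$, Step 1 also applies with $\chi(\nu)=(|\Pi_e\nu|-c_0)_+$. It provides $e_*$, $F_*$ and $\bar F_*$, with $|\Pi_ee_*|>c_0$. Once $2\vartheta<c_0$ we have $FF_*=0$. Hence, by \eqref{slab},
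\begin{equation}\label{contra}
\int\bar F(\langle x,e\rangle)\,\bar F_*(\langle x,e_*\rangle)\to0.
\end{equation}
On the other hand, \eqref{slab} shows that the integrals of $\bar F$ and $\bar F_*$ over a fixed large interval $[-R,R]$ stay bounded away from zero. The Gaussian pair $(\langle x,e\rangle,\langle x,e_*\rangle)$ has correlation at most $(1-c_0^2)^{1/2}$ in absolute value. So its density is at least $c(R,c_0)>0$ on $[-R,R]^2$. This contradicts \eqref{contra} and proves \eqref{parallel}.

\smallskip
\emph{Step 3.} Let $W=g(\nu\otimes\nu-e\otimes e)$, so that $|W|=\sqrt2\,g|\Pi_e\nu|$. By \eqref{parallel} and the $L^{3/2}(\gamma)$-bound for $g$, we have $\|W\|_{L^{4/3}(\gamma)}\to0$. Hence $\int DW\to0$ by \eqref{G1}. By \eqref{polar},
$$|DW-a\,(\nu\otimes\nu-e\otimes e)\otimes\nu|\le C|S|,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key3}]
We use four parameters, chosen in the following order: $\eta\in(0,1)$ small, $\varrho\in(0,1)$ small, $L\ge1$ large, and $\sigma\in(0,1)$ small. The constants $C$ are absolute, and $C(\eta)$ depends only on $\eta$. Let $Y\not\equiv0$, and define
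\begin{gather*}
R=|\dive Y+b\,a|+|DY-DY^T|,\qquad\dd=|S|+|\dive Y+a|,\\
k_0=|DY|+|\dive Y|+L\dd.
\end{gather*}
Normalize $Y$ so that $\|k_0\|_{L^q}=1$. It is enough to derive a contradiction from the assumption $\|R\|_{L^q}\le\sigma^2$.

For a square matrix $M$ let $\Sigma(M)=\tr(M^2)-(\tr M)^2$. We have $R\le Ck_0$ and $1-b^2\ge(1-b)^2-4\sigma^2$. Hence
$$
\Sigma(DY)\ge|S|^2+(1-b^2)a^2-CRk_0\ge\tfrac13\dd^2-4\sigma^2k_0^2-CRk_0.
$$
By H\"older's inequality,
\begin{equation}\label{low}
\int k_0^\sigma\,\Sigma(DY)\,dx\ge\frac13\int k_0^\sigma\,\dd^2\,dx-C\sigma^2.
\end{equation}
We will show that the left side is at most $-c\sigma$.

\smallskip
\emph{Step 1. A random multiple of $Y$.} The field $\langle\nu,\xi\rangle Y$ is Lipschitz and compactly supported. Put
$$
M_0=D\big(\langle\nu,\xi\rangle Y\big)=\langle\nu,\xi\rangle DY+\nu\otimes S^T\Pi_\nu\xi,\qquad h_0=\tr M_0.
$$
The variables $\langle\nu,\xi\rangle$ and $\Pi_\nu\xi$ are independent and centered, and $\Sigma$ vanishes on matrices of rank one. Therefore
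\begin{gather}
\ee\,\Sigma(M_0)=\Sigma(DY),\qquad[M_0]\le k_0,\qquad[h_0]\le k_0,\label{init1}\\
\big[M_0-a\langle\nu,\xi\rangle\,\nu\otimes\nu\big]+\big[h_0+a\langle\nu,\xi\rangle\big]\le C\dd.\label{init2}
\end{gather}

\smallskip
\emph{Step 2. Heat extension.} Let $P_\tau f(x)=\int f(x+\sqrt{2\tau}\,y)\,d\gamma(y)$. On $\rr^N\times(0,\infty)$ define
$$M=P_\tau M_0,\qquad h=P_\tau h_0,\qquad k=(P_\tau k_0^{3/2})^{2/3}>0,\qquad\Sigma=\Sigma(M).$$
Then $[M]\le k$ and $[h]\le k$.

If $L\ge1/\kappa(\varrho)$, then Lemma \ref{rigid} applies, at every $(x,\tau)$, to the field
$$y\mapsto\frac{Y(x+\sqrt{2\tau}\,y)}{\sqrt{2\tau}\,k(x,\tau)}.$$
Combine its conclusion with \eqref{init2} and $P_\tau\dd\le k/L$. For $L=L(\varrho)$ large, we find at every $(x,\tau)$ a unit vector $e$, independent of $\xi$, such that
\begin{equation}\label{cone}
M=-h\,e\otimes e+\mathcal R,\qquad[\mathcal R]\le2\varrho k,\qquad|\Sigma|\le2|h||\mathcal R|+|\mathcal R|^2.
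\end{equation}

Let $\Box=\Delta-\partial_\tau$ and $\ce=|DM|^2+|Dh|^2+|Dk|^2$, where $D$ acts in $x$. Write
$$
\ci(f)=\int_0^\infty\!\!\int_{\rr^N}k^\sigma\,\ee f\,dx\,d\tau,\qquad\ci_0(f)=\int_{\rr^N}k_0^\sigma\,\ee f|_{\tau=0}\,dx.
$$
The quantities $M$, $h$, $\mathcal R$, $DM$ and $Dh$ are linear in $\xi$. We estimate expectations of their products by H\"older's inequality and \eqref{moments} without further comment.

We will apply the formula
$$\int\ee\Psi|_{\tau=0}\,dx=\int_0^\infty\!\!\int\ee\,\Box\Psi\,dx\,d\tau$$
to several functions $\Psi$ of $(M,h,k)$ that are homogeneous of degree $q$. It is justified as follows. The initial data are bounded and compactly supported. So, for $\tau$ in a compact subinterval of $(0,\infty)$, $k$ has Gaussian decay in $x$, and $M$, $h$, $k$ and their derivatives are bounded by $k$ times polynomials in $|x|$ and $|\xi|$. This permits integration by parts in $x$. We then exhaust $(0,\infty)$ by compact intervals. Here we use that $(M,h,k)$ tends in $L^q$ to $(M_0,h_0,k_0)$ as $\tau\to0$, and to zero as $\tau\to\infty$.

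We have $\Box M=0$, $\Box h=0$ and $\Box k^m=m(m-\frac32)k^{m-2}|Dk|^2$. The choice $\Psi=k^q$ gives $\ci(|Dk|^2)\le1$. If $U$ is any of $M$, $h$ and $M-M^T$, then
$$\big|\ee\,\Box(k^\sigma|U|^2)-2k^\sigma\ee|DU|^2\big|\le C\sigma k^\sigma\big(|Dk|^2+\ee|DU|^2\big).$$
For small $\sigma$ the last term is absorbed on compact $\tau$-intervals. We obtain
\begin{equation}\label{energy}
\ci(\ce)\le C,\qquad\big|2\ci(|DU|^2)-\ci_0(|U|^2)\big|\le C\sigma.
\end{equation}

\smallskip
\emph{Step 3. The null Lagrangian identity.} Since $M$ is the derivative of a vector field, $\partial_lM_{ij}=\partial_jM_{il}$ and $\partial_jM_{ji}=\partial_ih$. It follows that
$$\tfrac12\Box\Sigma=\sum_l\Sigma(\partial_lM)=\dive V,\qquad V_j=M_{il}\,\partial_lM_{ji}-M_{jl}\,\partial_lh.$$
Put $G=V-D\Sigma$, so that $|G|\le C(|M|+|h|)\sqrt\ce$. Taking $\Psi=\psi\Sigma$ and integrating by parts once, we get
\begin{equation}\label{null}
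\int\ee(\psi\Sigma)|_{\tau=0}\,dx=\int_0^\infty\!\!\int\ee\big(\Sigma\,\Box\psi-2\langle D\psi,G\rangle\big)\,dx\,d\tau.
\end{equation}

First let $\psi=k^\sigma$. Then \eqref{null} and \eqref{energy} give $|\ci_0(\Sigma)|\le C\sigma$. By \eqref{init1}, $\ci_0(\Sigma)$ is the left side of \eqref{low}. Hence
\begin{equation}\label{defect}
\int k_0^\sigma\,\dd^2\,dx\le C\sigma.
\end{equation}
Let $\mathcal A=\int k_0^\sigma a^2\,dx$. Since $k_0\le2|a|+2L\dd$, we have $1\le8\mathcal A+CL^2\sigma$. Thus
\begin{equation}\label{mass}
\tfrac1{10}\le\mathcal A\le1
\end{equation}
once $\sigma$ is small in terms of $L$. From \eqref{init2}, \eqref{energy} and \eqref{defect} we also get
\begin{equation}\label{sizes}
\ci_0(h^2)\ge\mathcal A-C\sqrt\sigma,\qquad\ci\Big(\big(|DM|+|D(M-M^T)|\big)^2\Big)\le\frac{\mathcal A}2+C\sqrt\sigma.
\end{equation}

\smallskip
\emph{Step 4. The term of order $\sigma$.} Now set
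$$
w=(h^2+\eta^2k^2)^{1/2},\qquad s=\frac{h^2}{w^2}\in[0,1],\qquad\ell=\log\frac wk,\qquad\psi=k^\sigma\Big(\frac1\sigma+\ell\Big).
$$
Since $w\ge\eta k$, we have $|\ell|\le C(\eta)(1+|h|/k)$ and
$$
D\psi=k^\sigma(D\log w+\sigma\ell\,D\log k),\qquad|\Box\psi|\le C(\eta)\Big(1+\frac{|h|}k\Big)k^{\sigma-2}\ce.
$$
By \eqref{cone}, the term $\Sigma\,\Box\psi$ contributes at most $C(\eta)\varrho$ to \eqref{null}. By \eqref{init2} we have $[\Sigma(M_0)]\le Ck_0\dd$, so \eqref{defect} gives $|\ci_0(\ell\Sigma)|\le C(\eta)\sqrt\sigma$. Therefore \eqref{null} yields
\begin{equation}\label{first}
\sigma^{-1}\ci_0(\Sigma)\le-2\,\ci(\langle D\log w,G\rangle)+C(\eta)(\varrho+\sqrt\sigma).
\end{equation}

Fix $(x,\tau)$ and the corresponding vector $e$, and write $\partial_e=\langle e,D\rangle$. Substituting \eqref{cone} for the undifferentiated factors $M$ in $G$, we find
$$
\big|G-h\big(2Dh+(\partial_eh)e+W\big)\big|\le C|\mathcal R|\sqrt\ce,\qquad W=2(\partial_eM)^Te-(\partial_eM)e.
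$$
Note that $|W|\le|DM|+|D(M-M^T)|$. Moreover,
$$D\log w=\frac{h\,Dh+\eta^2k\,Dk}{w^2},\qquad\frac{\eta^2k|h|}{w^2}\le\eta.$$
We discard the nonnegative term $2s(\partial_eh)^2$ and use $2|Dh||W|\le|Dh|^2+|W|^2$. This gives
$$
2\langle D\log w,G\rangle\ge3s|Dh|^2-|W|^2-C\Big(\eta+\frac{|\mathcal R|}{\eta k}\Big)\ce.
$$
Take expectations and integrate. By \eqref{cone}, \eqref{energy} and \eqref{sizes},
\begin{equation}\label{second}
2\,\ci(\langle D\log w,G\rangle)\ge3\,\ci(s|Dh|^2)-\frac{\mathcal A}2-C\eta-C(\eta)(\varrho+\sqrt\sigma).
\end{equation}

It remains to bound $\ci(s|Dh|^2)$ from below. Regard $\Phi=(w-y)^2$ as a function of $h$ and $y=\eta k$. Its second derivatives are bounded by an absolute constant, and its first derivatives are bounded by $Cw$. Furthermore,
$$\Phi_{hh}=2-2(1-s)^{3/2}\le3s,\qquad\Phi\ge h^2-2\eta k|h|.$$
It follows that
$$\ee\,\Box(k^\sigma\Phi)\le k^\sigma\,\ee\big(3s|Dh|^2+C(\eta+\sigma)\ce\big).$$
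Integrating, and using \eqref{energy} and \eqref{sizes}, we get
\begin{equation}\label{third}
3\,\ci(s|Dh|^2)\ge\ci_0(\Phi)-C(\eta+\sigma)\ge\mathcal A-C\eta-C\sqrt\sigma.
\end{equation}

Combining \eqref{low}, \eqref{mass} and \eqref{first}--\eqref{third}, we arrive at
$$-C\sigma\le\sigma^{-1}\ci_0(\Sigma)\le-\frac1{20}+C\eta+C(\eta)(\varrho+\sqrt\sigma).$$
This is false when $\eta$, $\varrho$, $L$ and $\sigma$ are chosen in the stated order.
\end{proof}

\section{Proofs of Theorems \ref{thm3}, \ref{thm4}, \ref{thm2} and \ref{thm1}}\label{secP}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{key2}(i), (a) implies $P(p,q)$. Assume $P(p,q)$, and let $u$ be $p$-harmonic in $\Omega\subset\hh^n$. After translation and scaling, Lemma \ref{key1} gives
$$\Big(\fint_{B(y,s)}|XXu|^q\Big)^{1/q}\le\frac Cs\sup_{B(y,4s)}|Xu|\qquad\forall\,B(y,4s)\Subset\Omega.$$
This proves (b). To get \eqref{est}, cover $B(x,r)$ by at most $C(n)$ balls $B(y,r/8)$ with $y\in B(x,r)$, and bound $\sup_{B(x,3r/2)}|Xu|$ by Lemma \ref{holder}.

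Conversely, if $v$ is $p$-harmonic in $U\subset\rr^{2n}$, then $u=v\circ\pi$ is $p$-harmonic in $U\times\rr\subset\hh^n$. On functions independent of $t$, the field $X_i$ acts as $\partial_{z_i}$. So (b) implies (a).

Thus (a), (b) and $P(p,q)$ are equivalent. The openness follows from Lemma \ref{key2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $\sigma$ from Lemma \ref{key3}, and put $\delta_0=\sigma^2$ and $q_0=2+\sigma$. Choose a smooth domain $U'\Subset U$ containing the support of $\zeta$. Let $v^\ez$ solve
$$\dive\big((\ez+|Dv^\ez|^2)^{\frac{p-2}2}Dv^\ez\big)=0\quad\text{in }U',\qquad v^\ez-v\in W^{1,p}_0(U').$$
These functions are smooth and converge to $v$ in $C^1_\loc(U')$; see \cite{db,to}. Apply Lemma \ref{key3} with
$$Y=\zeta Dv^\ez,\qquad b=(p-2)\frac{|Dv^\ez|^2}{\ez+|Dv^\ez|^2}\in[0,1+\sigma^2],$$
both extended by zero. Where $Y\ne0$, the equation reads $\Delta v^\ez+b\langle D^2v^\ez\nu,\nu\rangle=0$. Since $DY=\zeta D^2v^\ez+Dv^\ez\otimes D\zeta$, we have almost everywhere
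$$|\dive Y+b\,a|+|DY-DY^T|\le5|Dv^\ez||D\zeta|.$$
Hence $\|\zeta D^2v^\ez\|_{L^{q_0}}\le C\||Dv^\ez||D\zeta|\|_{L^{q_0}}$ with an absolute constant $C$. Letting $\ez\to0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) follows from Lemma \ref{key2}(iii) and Lemma \ref{key1}, by the scaling and covering used in the proof of Theorem \ref{thm3}.

Let $p>2$. For $1\le q<q_p$, Theorem \ref{known}(i) gives statement (a) of Theorem \ref{thm3}, and hence (b) and \eqref{est}.

If (b) held for some $q\ge q_p$, it would hold for $q=q_p$. By the openness in Theorem \ref{thm3}, all planar $p$-harmonic functions would then lie in $W^{2,\tilde q}_\loc$ for one exponent $\tilde q>q_p$. They would thus lie in $C^{1,1-2/\tilde q}_\loc$, with $1-2/\tilde q>\alpha_p$. This contradicts Theorem \ref{known}(i).

The last assertion holds because solutions are smooth for $p=2$, and $q_p$ decreases to $3$ as $p\to\infty$.
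\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm3} it suffices to verify statement (a) for $q=2$ in the range \eqref{range}. The openness then provides an exponent $q>2$ for which \eqref{est} holds. For $n=1$, (a) follows from Theorem \ref{known}(i), the case $p=2$ being trivial.

Let $n\ge2$ and $p_n=3+\frac1{n-1}$. Theorem \ref{known}(ii) with $N=2n$ gives (a) for $1<p<p_n$. Choose $n_0\ge2$ with $1/n_0\le\delta_0/2$.

If $n>n_0$, then $p_n+\delta_0/2\le3+\delta_0$, so Theorem \ref{thm4} gives (a) for $p_n\le p<p_n+\delta_0/2$.

If $2\le n\le n_0$, then (a) holds at $p=p_n$ by Theorem \ref{known}(iii). By openness it holds for $p_n\le p<p_n+\delta_n$, with some $\delta_n>0$.

The theorem follows with $\delta=\min\{\delta_0/2,\delta_2,\dots,\delta_{n_0}\}$.
\end{proof}

\end{document}
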